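\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Acoustic Emission from a Thermally Activated Crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a mean-field fiber model of stable crack growth, with
thermally activated breaks and a finite loading rate. Near marginal
stability the acoustic energy has the exponent $\beta=5/4$ for every
linear detector. The waiting times have the exponent $\tau=1-\theta$,
where $\theta$ vanishes with the distance from instability. A detection
threshold turns their law into $1/(t\ln^2t)$. The loading rate only
sets the unit of time, and independent residual stresses drop out.
One mechanism thus yields both exponents measured in notched paper,
$\beta=1.25\pm0.10$ and $\tau=1.0\pm0.1$, without passage through a
critical point.
\end{abstract}

\maketitle

A strip of paper with a cut in its edge does not part silently. Pulled
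slowly, it ticks, and the ticks are irregular in two ways. A few are
far louder than the rest, and flurries alternate with long pauses. Both
are familiar traits of crackling noise \cite{sethna}. Does each need
its own mechanism, or do they have a common origin?

Salminen, Tolvanen, and Alava \cite{STA} measured the acoustic emission
(AE) of notched newsprint under strain control. The event energies
followed $P(E)\sim E^{-\beta}$ with $\beta=1.25\pm0.10$, and the
waiting times $P(t)\sim t^{-\tau}$ with $\tau=1.0\pm0.1$. The exponents
changed little with the strain rate or across the stress maximum, and
no critical point was seen. Fiber bundles and fuse networks gave
$\beta\approx2$ and $1.8$, and did not account for the waiting times.
Residual stresses and viscoelasticity were proposed as the missing
ingredients. Later tests on copy paper gave $\beta=1.4\pm0.1$ and
$\tau=1.3\pm0.2$, again without an explanation \cite{Rosti}.

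We study a fiber bundle model (FBM) in which the fibers lie along a
crack path and break by thermal activation. Events are cut out of the
signal with a dead time, so that no separation of time scales is built
into the dynamics. Our main conclusion is that one small parameter, the
distance of the steadily moving crack from instability, produces both
power laws. The results are Eq.~(\ref{energy}) for the energy,
Eqs.~(\ref{wait}) and (\ref{closed}) for the waiting times, and
Eq.~(\ref{thresh}) for the effect of a threshold. They are derived
analytically, and no new data are reported. We know of no earlier
fracture model for which both measured exponents have been derived.

For the energy, the usual starting point is the avalanche size $S$.
Its mean-field exponent is $3/2$ near instability, and $5/2$ for a
bundle loaded all the way to failure \cite{HH}. A stable crack stays in
the first regime \cite{Bonamy}, and jumps with an exponent near $3/2$
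are seen in the creep of paper \cite{Santucci}. One then needs a
relation between $E$ and $S$. The squared avalanche velocity gives
$\beta=4/3$ \cite{Salje}. Simulations suggest $E\sim S^2$ \cite{ANZ},
which would turn $3/2$ into $5/4$, and the sensor response is known to
matter \cite{Casals}. Below, $E\simeq S^2$ is a consequence of the
dynamics.

Broad waiting-time distributions have been obtained by postulating
Omori's law \cite{SS} and by thresholding a continuous signal
\cite{Janicevic}. Aftershocks also arise when a memory kernel is added
to a mean-field model \cite{DLW,Baro}. Thermally activated bundles
\cite{Coleman,Roux,Weiss} need no such kernel, but their exact results
mostly concern lifetime and strength. The idea that activation converts
an exponential distribution into a power law goes back at least to trap
models \cite{Bouchaud}. Closest to our mechanism is the work of Kanazawa
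and Sornette \cite{KS}, who found power-law tails for the intensity of
self-excited processes with Arrhenius rates. Here we obtain the full
waiting-time distribution, together with the energies of the same
events.

In our model the fibers sit at Poisson positions $y_i>0$, with density
$\rho$. Fiber $i$ carries the load $f_i$ and breaks at the rate
$\nu_i$, where
\begin{equation}
f_i=ct-\gamma y_i+T\!\!\sum_{j\ {\rm broken}}\!\!a_j,\qquad
\nu_i=\nu\,e^{(f_i-r_i)/T}.
\label{model}
\end{equation}
Here $c$ is proportional to the strain rate, $\gamma$ is the stress
gradient at the tip, and $T$ is the activation stress of Coleman's
breakdown rule \cite{Coleman}. Each $r_i$ is a strength minus a
residual stress. The $r_i$ are independent, with any common law of
finite absolute mean. The load transfers $a_j>0$ are independent of
these and of each other. Their common law is either bounded, a constant
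being the simplest case, or exponential. We write
\begin{equation}
\mu=\rho T/\gamma,\qquad n=\mu\langle a\rangle,\qquad
\sigma^2=\langle a^2\rangle ,
\end{equation}
and assume stable growth, $n<1$. The parameter $\theta$ is the positive
root of
\begin{equation}
\mu\left(\langle e^{\theta a}\rangle-1\right)=\theta .
\label{theta}
\end{equation}
We take $n\to1$ by varying $\mu$ at a fixed law of $a$. Then
$(1-n)/\mu=\theta\sigma^2/2+O(\theta^2)$. The constants in $O(\cdot)$
are uniform in this limit, and $\simeq$ means that a ratio tends to
one.

A small $1-n$ is natural for a notched sheet. One break moves the
stress profile forward by $1/\rho$ on average, which raises the loads
ahead by $\gamma/\rho$. At fixed grips the longer crack also unloads
the sheet, say by $\gamma'/\rho$. Hence
$T\langle a\rangle=(\gamma-\gamma')/\rho$ and $1-n=\gamma'/\gamma$.
This ratio is roughly the size of the process zone divided by that of
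the ligament.

To solve the model, measure time in units of $t_c=T/c$ and put
\[
X(t)=t+\sum_{j\ {\rm broken}}a_j,\qquad
z(t)=\ln\Big[\nu t_c\int_0^te^{X}dt'\Big].
\]
A fiber breaks when its integrated rate reaches an independent unit
exponential variable $\xi_i$. This happens when $z$ reaches
$u_i=(r_i+\gamma y_i)/T+\ln\xi_i$. If the $y_i$ filled the whole line,
the $u_i$ would be Poisson points of density $\mu$, since independent
displacements preserve a uniform Poisson process. The restriction to
$y_i>0$ removes finitely many points above any level and leaves
finitely many below it. After a finite transient, the spacings $Z_k$ of
the ordered $u_i$ are therefore independent exponentials of rate $\mu$.

The speed $w=dz/dt=\nu t_ce^{X-z}$ exceeds one. A break multiplies it
by $e^a$, and between breaks $dw/dz=1-w$. This is Dieterich's equation
for the rate of earthquakes, with interacting sources \cite{Dieterich}.
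Let $v_k$ and $w_k$ be its values just before and after break $k$, and
let $\Delta_k$ be the time gap from break $k$ to break $k+1$.
Integrating, with $dt=dz/w$,
\begin{gather}
v_{k+1}=1+(w_k-1)e^{-Z_{k+1}},\quad w_{k+1}=e^{a_{k+1}}v_{k+1},
\nonumber\\
q_k\equiv e^{\Delta_k}-1=\eta_{k+1}/w_k,\quad \eta_k=e^{Z_k}-1 .
\label{rec}
\end{gather}
For $x_k=\ln w_k$ this gives
\begin{equation}
x_k=x_0-B_k+\sum_{j=0}^{k-1}\Delta_j,\qquad B_k=\sum_{j=1}^k(Z_j-a_j).
\label{walk}
\end{equation}
Two solutions of (\ref{rec}) approach each other as $e^{-B_k}$, and
$B_k$ has the positive drift $(1-n)/\mu$. So there is a unique
stationary state, which is ergodic and attracts every initial
condition. All averages below refer to it. Neither $c$, $\nu$, nor the
law of the $r_i$ appears in (\ref{rec}). The stationary series of break
times at one strain rate is thus an exact rescaling of that at any
other.

The stationary state follows from the moment recursion for exponential
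functionals \cite{BY}, which we derive for this case. Let
$M(\zeta)=\langle v^{-\zeta}\rangle$ and
$\phi(\zeta)=\langle e^{-\zeta a}\rangle$. Following the flow
$dw/dz=1-w$ over an exponential interval gives
$\mu\langle\psi(v)-\psi(w)\rangle=\langle(1-v)\psi'(v)\rangle$. With
$\psi(v)=v^{-\zeta}$ and ${\rm Re}\,\zeta\ge0$ we get
\begin{gather}
M(\zeta+1)=\kappa(\zeta)M(\zeta),\label{M}\\
\kappa(\zeta)=1-\mu\frac{1-\phi(\zeta)}{\zeta}
=1-\mu\int_0^\infty\! e^{-\zeta u}\Pr(a>u)\,du .\nonumber
\end{gather}
This fixes all integer moments of $1/v\in(0,1)$, and hence its law. In
particular $M(1)=\kappa(0)=1-n$. Also $\kappa(-\theta)=0$ by
(\ref{theta}). Since $\eta_{k+1}$ is independent of $w_k$,
\begin{equation}
\langle q^\zeta\rangle=\frac{\phi(\zeta)M(\zeta+1)}{\kappa(\zeta)}\,
\frac{\Gamma(1+\zeta)\Gamma(\mu-\zeta)}{\Gamma(\mu)}
\label{mellin}
\end{equation}
for $0\le{\rm Re}\,\zeta<\mu$.

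We invert (\ref{mellin}) with an error that is uniform as $n\to1$. At
$n=1$ the only zero of $\kappa$ on the imaginary axis is the simple one
at the origin, and $\kappa\to1$ as $|{\rm Im}\,\zeta|\to\infty$. So
some strip $|{\rm Re}\,\zeta|\le\chi$, with $\chi<\min(1,\mu)/2$,
contains no other zero. By Rouch\'e's theorem, for $n$ near one the
only zero in the strip is $-\theta$, and $|\kappa|$ is bounded below on
the line ${\rm Re}\,\zeta=-\chi$. On that line, since $v>1$,
\[
|M(\zeta+1)|\le M(1-\chi)=\frac{M(2-\chi)}{\kappa(1-\chi)}
\le\frac{1-n}{\kappa(1-\chi)}=O(\theta).
\]
The Gamma functions decay exponentially in the imaginary direction.
We may thus move the contour of the inverse Mellin transform to this
line, and find the density
\begin{gather}
P_q(q)=Kq^{\theta-1}+O(\theta q^{\chi-1}),\label{Pq}\\
K=\frac{\phi(-\theta)M(1-\theta)\Gamma(1-\theta)\Gamma(\mu+\theta)}
{\kappa'(-\theta)\Gamma(\mu)} .\nonumber
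\end{gather}
Convexity of $M$ and $M(1-\chi)=O(\theta)$ give
$M(1-\theta)=M(1)+O(\theta^2)$. Moreover
$M(1)=\kappa(0)=\theta\kappa'(-\theta)+O(\theta^2)$. Therefore
$K=\theta+O(\theta^2)$.

Integrating (\ref{Pq}) shows that $g=-\ln q$ satisfies
$\Pr(g<u)=1-e^{-\theta u_+}+O(\theta)$ for all $u$, where
$u_+=\max(u,0)$. In particular every unit interval of $g$ has
probability $O(\theta)$. Now $g=x-\ln\eta$, with $\eta$ independent of
$x$. Conditioning on $|\ln\eta|\le1$ transfers the bound on unit
intervals to $x$. This bound and $\langle|\ln\eta|\rangle=O(1)$ then
transfer the distribution function:
\begin{equation}
\begin{split}
\Pr(u\le x\le u+1)&=O(\theta),\\
\Pr(x<u)&=1-e^{-\theta u_+}+O(\theta).
\end{split}
\label{flat}
\end{equation}
The logarithm of the breaking rate is thus spread almost evenly over a
range $1/\theta$. Both power laws come from this fact.

Consider first the energy. A detector with dead time $t_0$ joins all
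breaks separated by gaps of at most $\delta=t_0/t_c$ into one
{\em event}. We call a longer gap a {\em cut}. Each break contributes
the same pulse $h$, which is any fixed function of physical time with
$\int h^2=1$. An event made of $S$ breaks at times $t_k$ has the energy
$E=\int|\sum_kh(t-t_k)|^2dt$. Let $N(E)$ be the number of events with
energy above $E$, per broken fiber. Then
\begin{equation}
N(E)\simeq\frac{\theta\sigma\delta^\theta}{\sqrt{32\pi}}
\int_E^\infty e^{-\sqrt{E'}/s_c}\,\frac{dE'}{E'^{\,5/4}},
\label{energy}
\end{equation}
with $s_c=8/(\theta\sigma)^2$. The limit is $\theta\to0$,
$E\to\infty$, and $\delta E^{1/4}\to0$, with $\sqrt E/s_c$ and
$\theta\ln(1/\delta)$ bounded. Hence $\beta=5/4$ throughout
$1\ll E\ll s_c^2$ when $\delta\ll\theta$. To leading order the strain
rate enters only through the amplitude $\delta^\theta$.

To prove (\ref{energy}), let $R(s)$ be the number of events with $S>s$
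per fiber. Let $F(s)$ be the probability of a cut among the gaps
$0,\dots,s-1$. By stationarity, $F(s+1)-F(s)$ is the probability of a
cut followed by $s$ gaps that are not cuts. Thus
\begin{equation}
F(s+1)-F(s)=R(s),
\label{FR}
\end{equation}
and $F(s)$ is the sum of $\min(S,s)$ over events, per fiber. Gap $k$ is
a cut when $x_k-\ln\eta_{k+1}<\ell$, where $\ell=-\ln(e^\delta-1)$. Put
$H=\max_{0\le k<s}(B_k+\ln\eta_{k+1})$, which is independent of $x_0$.
By (\ref{walk}), a cut among the first $s$ gaps implies $x_0<\ell+H$.
If there is no cut, these gaps add up to at most $s\delta$, and so
$x_0\ge\ell+H-s\delta$. Further, $H$ differs from
$B^*_s=\max_{0\le k<s}B_k$ by at most $\max|\ln\eta_k|$. This maximum
has mean $O(1+\ln s)$, since $\ln\eta$ has exponential tails. With
(\ref{flat}) we obtain, for all $s\ge1$ and $\delta\le1/2$,
\begin{equation}
F(s)=1-\delta^\theta\langle e^{-\theta B^*_s}\rangle
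+O\big(\theta[1+\ln s+s\delta]\big).
\label{F}
\end{equation}

Take $s=\sqrt E$. The error in (\ref{F}) is then $o(\theta\sqrt s)$.
The steps of $B$ have mean $\simeq\theta\sigma^2/2$, variance
$\simeq\sigma^2$, and uniformly bounded exponential moments. We may
assume that $\theta\sigma\sqrt s/2$ converges to some $d\ge0$. By
Donsker's theorem, $B_{\lambda s}/(\sigma\sqrt s)$ converges to a
Brownian motion in $\lambda$ with drift $d$. Doob's inequality bounds
the second moment of the rescaled maximum, so
\[
\frac{1-\langle e^{-\theta B^*_{\lambda s}}\rangle}{\theta\sigma\sqrt s}
\to\Psi(\lambda)=\int_0^\infty e^{-2du}\Pr(\lambda_u\le\lambda)\,du .
\]
Here $\lambda_u$ is the Brownian passage time to the level $u$, with
density $u(2\pi\lambda^3)^{-1/2}e^{-(u-d\lambda)^2/2\lambda}$. Hence
\[
\Psi'(1)=\int_0^\infty\frac{u\,e^{-(u+d)^2/2}}{\sqrt{2\pi}}\,du
=\int_1^\infty\frac{e^{-d^2\lambda/2}}{\sqrt{8\pi}\,\lambda^{3/2}}\,d\lambda .
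\]
Since $R$ is monotone, (\ref{FR}) places $R(s)$ between the difference
quotients of $F$ on the two sides of $s$. Therefore
$R(s)\simeq\delta^\theta\theta\sigma\Psi'(1)/\sqrt s$. As
$d^2/2=\lim s/s_c$, this reads
\begin{equation}
R(s)\simeq\frac{\theta\sigma\delta^\theta}{\sqrt{8\pi}}
\int_s^\infty e^{-s'/s_c}\,\frac{ds'}{s'^{\,3/2}} .
\label{size}
\end{equation}

It remains to show that a large event radiates coherently. Split each
event into pieces, using the much shorter dead time $\delta/s^2$. Let
the pieces have sizes $S_1\ge S_2\ge\dots$, and let $\tilde F$ be the
corresponding function $F$. For $L\le s$, Eq.~(\ref{F}) gives
\[
\tilde F(L)-F(L)=O\big(\theta[\ln s+s\delta]\big).
\]
The left side is the sum over events, per fiber, of
$\sum_j\min(S_j,L)-\min(S,L)$. Every term is nonnegative, and it is at
least $L$ if $S-S_1\ge2L$. Take $L=\lceil\lambda s\rceil$ with
$\lambda$ small and fixed. Events with $S-S_1\ge2L$ then number
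$O(\theta[s^{-1}\ln s+\delta])=o(\theta/\sqrt s)$ per fiber, which is
negligible against (\ref{size}).

In any other event with $S\le s/\lambda$, the largest piece lasts at
most $t_0/(\lambda s)$, which tends to zero. Translation is continuous
in $L^2$, so the signal of that piece has norm $S_1(1-o(1))$. By the
triangle inequality the whole signal has norm at least $S-4L-o(s)$.
For every event the norm is at most $S$. Thus
\[
R(s+5L)-R(s/\lambda)-o(\theta/\sqrt s)\le N(s^2)\le R(s).
\]
Letting $\lambda\to0$ after the main limit gives $N(s^2)\simeq R(s)$,
which is (\ref{energy}). Physically, activation speeds up a large burst
so much that the detector receives a single impulse.

Next consider the waiting times. If all events are recorded, these are
just the gaps longer than $\delta$. The density of gaps is
$P(t)=e^tP_q(e^t-1)$, so (\ref{Pq}) gives
\begin{equation}
P(t)=\theta\,t^{\theta-1}\left[1+O(\theta+t^{\chi/2})\right],
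\qquad t\le1 .
\label{wait}
\end{equation}
Thus $\tau=1-\theta$ between $t_0$ and $t_c$, at every strain rate. The
exponent is not restricted to small $\theta$. The integral form of
$\kappa$ shows that $-\theta$ is its only zero with
${\rm Re}\,\zeta\ge-\theta$. For any fixed $\theta<1$, moving the
contour just beyond it gives $P(t)\simeq Kt^{\theta-1}$ as $t\to0$.

For exponential transfers of mean $1/\alpha$ the whole distribution has
a closed form. In this case $\theta=\alpha-\mu$ and
$\kappa(\zeta)=(\zeta+\theta)/(\zeta+\alpha)$. By (\ref{M}), $V=1/w$
has the moments $(\theta)_j/(\alpha+1)_j$, so it is a
Beta$(\theta,\mu+1)$ variable (compare Ref.~\cite{GP}). From
(\ref{rec}),
\[
\Pr(\Delta>t\,|\,V)=(Ve^{-t})^\mu\,[1-(1-V)e^{-t}]^{-\mu}.
\]
By Euler's integral the average of this is
$Ae^{-\mu t}{}_2F_1(\mu,\mu+1;\alpha+\mu+1;e^{-t})$, where
\[
A=\frac{\Gamma(\alpha)\Gamma(\alpha+1)}{\Gamma(\theta)\Gamma(\alpha+\mu+1)} .
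\]
Differentiating and applying Euler's transformation gives
\begin{equation}
P(t)=\frac{\mu Ae^{-\mu t}}{(1-e^{-t})^{1-\theta}}\;
{}_2F_1(\alpha,\alpha;\alpha+\mu+1;e^{-t}).
\label{closed}
\end{equation}
This holds for all $t>0$ and all $n<1$. It contains the power law and
its exponential cutoff. For $\theta<1$ its amplitude at small $t$
equals $K$.

A real detector misses the smallest events. Suppose that only those
with $S\ge m$ are recorded, for a fixed $m\ge2$. This leaves
(\ref{energy}) unchanged, but it merges waiting times. Let $Q(t)$ be
the number per fiber of silences longer than $t$ between recorded
events, and put $\Lambda=\ln(t/\delta)$. Then
\begin{equation}
Q(t)\simeq\frac{\theta\sigma^2}{2\ln(t/\delta)}
\label{thresh}
\end{equation}
as $t\to0$, $\Lambda\to\infty$, and $\theta\ln(1/\delta)\to0$. The right
side does not depend on $m$. It is the tail of a density proportional
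to $1/[t\ln^2(t/\delta)]$, whose local exponent is $1+2/\Lambda$. A
threshold therefore changes $\tau=1$ only by a logarithm.

To prove (\ref{thresh}), fix two levels $x_-<x_+$. A {\em descent}
starts when $x$ first exceeds $x_+$ and ends when it next falls below
$x_-$, after which the next one may start. Let $D$ be the number of
descents per fiber. The overshoot at $x_+$ is bounded or exponential.
That at $x_-$ has mean at most $1/\mu$, because $Z$ is memoryless and
$|\partial x_{k+1}/\partial Z_{k+1}|\le1$. Whether step $k$ belongs to
a descent is decided before $a_{k+1}$ and $Z_{k+1}$ are drawn. Summing
the steps of (\ref{walk}) over descents thus gives
\[
D\,[x_+-x_-+O(1)]=\frac{1-n}{\mu}\Pr({\rm descent})
-\langle\Delta\,1_{\rm descent}\rangle .
\]
By (\ref{flat}), $\Pr({\rm descent})\ge\Pr(x>x_+)\to1$ if
$\theta x_+\to0$. Also $x\ge x_-$ during a descent, and
$\Delta\le(\eta e^{-x})^\chi/\chi$. Summing over unit intervals of $x$
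bounds the last term by $O(\theta e^{-\chi x_-})$. Hence
\begin{equation}
D\simeq\frac{\theta\sigma^2}{2(x_+-x_-)}
\label{D}
\end{equation}
when $x_-\to\infty$, $x_+-x_-\to\infty$, and $\theta x_+\to0$.

We now compare $Q$ with $D$. Put $\ell_t=-\ln(e^t-1)$, so that
$\ell=\ell_\delta$, $\ell-\ell_t=\Lambda+o(1)$, and
\begin{equation}
\Pr(\Delta>t\,|\,x)=(1+e^{x-\ell_t})^{-\mu}.
\label{cond}
\end{equation}
For the lower bound take $x_+=\ell+b$ and $x_-=\ell_t-b$. Let $b$
diverge so slowly that $b=o(\Lambda)$ and $x_-\to\infty$. With
probability tending to one, the first $m-1$ gaps of a descent are at
most $\delta$, and the gap after its end exceeds $t$. Each such descent
gives a recorded event followed by a distinct silence longer than $t$.
So $Q\ge(1-o(1))D$.

For the upper bound take $x_+=\ell-b$ and $x_-=\ell_t+b$, with
$b=C\ln\Lambda$ and $C$ large. Consider a silence longer than $t$.
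Suppose that $x>x_+$ at the last gap inside the preceding recorded
event, and that $x<x_-$ at some gap of the silence. Then a descent ends
in between, and different silences give different descents. There are
three other cases, which we count per fiber using (\ref{flat}) and
(\ref{cond}).

(a) The last gap inside the event, which is at most $\delta$, occurs at
$x\le x_+$. Such gaps number $O(\theta e^{-b})$.

(b) The silence has $x\ge x_-$ throughout and contains a gap longer
than $t/\Lambda^3$. Such gaps number
$O(\theta\Lambda^{3\mu}e^{-\mu b})$.

(c) The silence has $x\ge x_-$ throughout and contains more than
$\Lambda^3$ gaps. It begins with a cut at $x\ge x_-$, and such cuts
number $O(\theta\Lambda)$. In any $\lceil\Lambda^2\rceil$ steps, $B$
decreases by $2\Lambda$ with a probability bounded below, by the
central limit theorem and $\theta\Lambda\to0$. By (\ref{walk}) this
lifts $x$ from above $x_-$ to above $\ell+\Lambda$. A recorded event
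then follows within $m$ steps, with probability tending to one. The
silence must avoid this in each of about $\Lambda$ successive blocks.
These silences therefore number $O(\theta\Lambda e^{-C'\Lambda})$, for
some $C'>0$.

For large $C$ all three counts are $o(\theta/\Lambda)$, so
$Q\le D+o(\theta/\Lambda)$. In both bounds $x_+-x_-\simeq\Lambda$, and
(\ref{D}) gives (\ref{thresh}).

The exponent $5/4$ has no adjustable parameter. It coincides with the
central value for newsprint \cite{STA}, and lies one and a half error
bars below that for copy paper \cite{Rosti}. The value $\tau=1.0\pm0.1$
agrees with (\ref{wait}) if $\theta\lesssim0.1$. With a threshold the
local exponent of (\ref{thresh}) is $1.3$ at $t/t_0=10^3$ and $1.2$ at
$10^5$, as in the copy paper data. Which law applies to a given
experiment depends on whether single breaks are detected, and we have
not determined this. For scale, a constant transfer gives
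$s_c\simeq2/(1-n)^2$ and $\theta\simeq2(1-n)/a$. The choice $1-n=0.05$
puts the energy cutoff near $6\times10^5$ single-break energies.
Then $\theta\lesssim0.1$ requires $a\gtrsim1$, so one break must shift
the load by at least about the activation stress.

The model can also be tested without fitting exponents. From the
definition of $z$, the time $t_k$ of break $k$, in units of $t_c$,
satisfies $e^{t_k}-1\propto c$ for fixed disorder. The applied load
$Tt_k$ at a given crack length thus grows as $T\ln c$. Measuring this
slope gives $T$, and with it the cutoff $t_c=T/c$ of the waiting times.
Raising the detection threshold should change their law from
(\ref{wait}) to (\ref{thresh}) and leave $\beta$ alone.

Concluding, an activated crack reproduces the two AE exponents of
paper. We have shown that {\em i)} near marginal stability the energy
exponent is $5/4$, whatever the response of a linear detector.
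Also, {\em ii)} the same small parameter gives $\tau=1-\theta$, and a
threshold changes $\tau=1$ only logarithmically. Finally, {\em iii)}
the strain rate only rescales time, and neither viscoelastic memory nor
residual stresses are needed. These statements concern the stationary
state of a mean-field model. Nothing in it singles out the maximum of
the total force, which suggests why the exponents are the same on both
sides of the maximum. Treating a real test as a slow sweep through
stationary states is, however, an approximation that we have not
proved. The model also omits the finite size of the process zone and
the finite sound velocity. It does not address the event durations or
the growth of the emission with strain reported in Ref.~\cite{STA}.

\end{document}
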